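\documentclass[aps,pre,twocolumn,eqsecnum]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Heat flow, compactivity, and the flow law in sheared hard-sphere materials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The shear-transformation-zone (STZ) theory of hard spheres has so far been closed by an empirical formula for the compactivity $X$ as a function of strain rate. We replace that formula by a calculation. If heat leaves the configurational degrees of freedom through permanent rearrangements, then the first law and detailed balance give $pX=\theta+(2v_0/c)\,s\tanh(v_0s/pX)$. Here $p$ is the pressure, $\theta$ the temperature, $s$ the shear stress, $2v_0$ the STZ core volume, and $c$ the only new constant. This equation of state holds on both sides of the jamming transition, for any noise strength and any spectrum of STZ transition rates. With it, we solve the nonlinear steady-state equations exactly for an arbitrary spectrum, and show that the flow curve is unique and monotonic. The Arrhenius law previously assumed at high strain rates now follows from the theory. For a single transition rate $R_0$, its prefactor is $3.96\,R_0$ and its activation volume is $1.03$--$1.08$ STZ volumes; the published fitted values are about $4R_0$ and $1.09$. Near yield, the slow end of the spectrum selects Bingham, Herschel-Bulkley, or Vogel-Fulcher behavior.
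\end{abstract}

\maketitle

\section{Introduction}

In this paper, we calculate the compactivity of steadily sheared, thermalized hard spheres from the heat carried by individual rearrangements. We then use the result to obtain the flow law for an arbitrary spectrum of rearrangement rates.

Our starting point is the work of Lieou and Langer \cite{LL}, hereafter LL, who joined the shear-transformation-zone (STZ) theory \cite{FL98,BL09} to Edwards' statistical mechanics of grains \cite{Edwards}. Plastic strain in their theory is produced by dilute two-state defects. The defect density is proportional to $e^{-1/\chi}$, where $\chi=X/v_Z$ is the compactivity in units of the excess volume of one defect. LL used this theory to fit the simulations of Haxton, Schmiedeberg and Liu (HSL) \cite{HSL,Haxton}, from the yield-stress solid to the viscous liquid.

The LL flow law is incomplete in two respects. First, the steady-state value of $\chi$ is not calculated. In the jammed regime it is a function $\hat\chi(q)$ of the dimensionless strain rate $q$, taken from an interpolation formula of Langer and Manning \cite{LM}:
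\begin{equation}\label{VFT}
\ln\frac{q_0}{q}=\frac{A}{\hat\chi}+\frac{\chi_1}{\hat\chi-\chi_0}\exp\left(-b\,\frac{\hat\chi-\chi_0}{\chi_A-\chi_0}\right).
\end{equation}
Five constants and a function $q_0$ of temperature must be supplied, together with a rule for rescaling them at high temperatures. Later granular STZ theories \cite{LEC,LELC} also infer the heat flux from a prescribed $\hat\chi(q)$. Langer \cite{L15} has remarked that he knows of no special physical significance for Eq.~(\ref{VFT}), and has asked what determines $A$.

Second, LL retain only one STZ transition rate, $R_0$. Spectra of rates have been treated in linear response \cite{BL11,L12}. LL point out that mechanical noise ought to shift the relevant rates upward as the stress increases, but they leave this problem open.

We solve both problems, at the cost of one hypothesis about heat transfer that contains one constant. The main results are the equation of state in Eq.~(\ref{EOS}), the flow law in Eqs.~(\ref{flow}), and the expressions for $q_0$ and $A$ in Eqs.~(\ref{q0}) and (\ref{A}).

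Several of our ingredients have precedents. Lema\^itre \cite{Lemaitre} balanced work against compaction in a free-volume STZ theory, using an activated compaction rate separate from the shear transitions. Volume relaxation in proportion to strain is standard in critical-state models of grains \cite{RR}. A connection between effective temperature and stress has been estimated dimensionally \cite{L04} and observed in simulations \cite{HL,Haxton}. Most recently, Zeng {\it et al.} \cite{Zeng} have measured an Edwards-type temperature in flowing grains. To our knowledge, none of this work derives the results just listed.

The plan is as follows. Section~II states the laws of thermodynamics for this system. In Secs.~III and IV, we write the STZ equations for a spectrum of rates and solve them at fixed $\chi$. We calculate $\chi$ in Sec.~V and assemble the flow law in Sec.~VI. Section~VII compares the results with the LL analysis of the HSL data, and Sec.~VIII describes what remains to be done.

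\section{First and second laws of thermodynamics}

We consider $N$ hard spheres in simple shear at rate $\dot\gamma$, under a shear stress $s\ge0$ and a pressure $p$, coupled to a reservoir at temperature $\theta$. The spheres store no potential energy. If ${\cal Q}$ is the heat flux into the reservoir, the first law is
\begin{equation}\label{first}
p\dot V=Vs\dot\gamma-{\cal Q}.
\end{equation}
The volume $V$ depends on the configurational entropy $S_C$ and on internal variables $\Lambda_i$, and $X=\partial V/\partial S_C$. Therefore $pX\dot S_C={\cal W}-{\cal Q}$, where
\begin{equation}\label{W}
{\cal W}=Vs\dot\gamma-p\sum_i\left(\frac{\partial V}{\partial\Lambda_i}\right)_{S_C}\dot\Lambda_i .
\end{equation}
The reservoir gains entropy at the rate ${\cal Q}/\theta$, so the total entropy production is
\begin{equation}
\dot S=\frac{{\cal W}}{pX}+{\cal Q}\left(\frac1\theta-\frac1{pX}\right).
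\end{equation}
The second law is satisfied if ${\cal W}\ge0$ and ${\cal Q}={\cal K}(pX-\theta)$ with ${\cal K}\ge0$. In steady state,
\begin{equation}\label{balance}
Vs\dot\gamma={\cal K}\,(pX-\theta).
\end{equation}

Apart from the normalization of ${\cal K}$, these are the relations found by LL. Thermodynamics does not determine ${\cal K}$, and prescribing $\hat\chi(q)$ amounts to choosing it so that Eq.~(\ref{balance}) has a desired solution. We shall instead obtain ${\cal K}$ by counting events.

\section{STZ equations of motion}

Let the STZ's belong to species $\alpha$, with weights $w_\alpha$ that sum to unity. Averages with these weights, which may form a continuum, are written $\langle\cdots\rangle$. All species have excess volume $v_Z$ and core volume $2v_0$, but their transition rates differ. The numbers $N_\alpha^\pm$ in the two orientations obey
\begin{eqnarray}
\tau\dot N_\alpha^\pm&=&\pm j_\alpha+g\left(\tfrac12N_\alpha^{eq}-N_\alpha^\pm\right),\label{master}\\
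j_\alpha&=&{\cal R}_\alpha(s)N_\alpha^--{\cal R}_\alpha(-s)N_\alpha^+ .
\end{eqnarray}
Here $\tau$ is the inertial time, and $g=\rho+\Gamma$ is the sum of the thermal and mechanical noise strengths, called $\tilde\Gamma$ by LL. The strain rate is
\begin{equation}\label{qdef}
q\equiv\tau\dot\gamma=\frac{2v_0}{V}\sum_\alpha j_\alpha .
\end{equation}

As in LL, the volume is that of the STZ's plus a remainder $V_1$:
\begin{eqnarray}
V&=&v_Z\sum_{\alpha,\pm}N_\alpha^\pm+V_1(S_C-S_Z),\\
S_Z&=&\sum_{\alpha,\pm}N_\alpha^\pm\left(1-\ln\frac{N_\alpha^\pm}{w_\alpha N}\right).
\end{eqnarray}
Define
\begin{equation}
n_\alpha=w_\alpha Ne^{-1/\chi},\qquad y=\frac{v_0s}{pX}.
\end{equation}
Then $\partial V/\partial N_\alpha^\pm=X\ln(N_\alpha^\pm/n_\alpha)$ at fixed $S_C$, and Eq.~(\ref{W}) becomes
\begin{eqnarray}
\frac{\tau{\cal W}}{pX}&=&\sum_\alpha j_\alpha\left(2y-\ln\frac{N_\alpha^+}{N_\alpha^-}\right)\nonumber\\
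&&+\,g\sum_{\alpha,\pm}\left(N_\alpha^\pm-\tfrac12N_\alpha^{eq}\right)\ln\frac{N_\alpha^\pm}{n_\alpha}.
\end{eqnarray}
Each summand describes one elementary process, and is a product of two factors that are monotonic in the populations. It is non-negative for all populations if and only if the two factors vanish together. Thus
\begin{equation}\label{DB}
\frac{{\cal R}_\alpha(s)}{{\cal R}_\alpha(-s)}=e^{2y},\qquad N_\alpha^{eq}=2n_\alpha .
\end{equation}
We write the first condition as
\begin{equation}
{\cal R}_\alpha(\pm s)=\tfrac12\nu_\alpha(1\pm{\cal T}),\qquad{\cal T}=\tanh y .
\end{equation}
We assume that $\nu_\alpha>0$ and that $\langle\nu^2\rangle$ is finite. The LL model is the case of one species with $\nu=2R_0$.

The second condition says that the steady-state number of STZ's per grain is exactly $\Lambda=2e^{-1/\chi}$. LL grouped the terms in ${\cal W}$ differently. They obtained an extra factor equal to $(1-m^2)^{-1/2}$, where $m$ is the orientational bias, and then dropped it. That factor is large near yield, but Eq.~(\ref{DB}) shows that the second law does not require it.

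\section{Quasistationary relations}

When $N_\alpha^++N_\alpha^-=2n_\alpha$, the bias $m_\alpha=(N_\alpha^+-N_\alpha^-)/2n_\alpha$ at fixed $\chi$ satisfies
\begin{equation}\label{mdot}
\tau\dot m_\alpha=\nu_\alpha({\cal T}-m_\alpha)-g\,m_\alpha ,
\end{equation}
and $q=\epsilon_0\Lambda\langle\nu({\cal T}-m)\rangle$. Like LL, we treat $\epsilon_0=Nv_0/V$ as a constant. The stationary solution is $m_\alpha=\nu_\alpha{\cal T}/(\nu_\alpha+g)$, so that
\begin{equation}\label{qF}
q=2\epsilon_0e^{-1/\chi}\,{\cal T}\,gF(g),\qquad F(g)=\left\langle\frac{\nu}{\nu+g}\right\rangle .
\end{equation}
As $g$ goes from zero to infinity, $F$ decreases strictly from 1 to 0, and $gF$ increases strictly from 0 to $\langle\nu\rangle$. The linear response function of Bouchbinder and Langer \cite{BL11} is this same $gF(g)$, evaluated at $g=\rho+i\omega\tau$.

We retain Pechenik's hypothesis \cite{LP} in the form used by LL, $\Gamma=sq/(\epsilon_0s_0\Lambda)$, where $s_0$ is a stress scale. For $g>0$, it gives
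\begin{equation}\label{noise}
1-\frac\rho g=z\,F(g),\qquad z\equiv\frac{s\,{\cal T}}{s_0}.
\end{equation}
For $z>0$, the difference between the left- and right-hand sides increases strictly with $g$ and tends to 1. As $g\to0$, it tends to $-\infty$ if $\rho>0$, and to $1-z$ if $\rho=0$. There is therefore exactly one positive root if $\rho>0$ or $z>1$, and none otherwise.

For $\rho=0$, there is also the static solution $g=0$, $m_\alpha={\cal T}$. The average of Eq.~(\ref{mdot}) is then
\begin{equation}
\tau\frac{d\langle m\rangle}{dt}=\langle\nu({\cal T}-m)\rangle\left(1-\frac{s\langle m\rangle}{s_0}\right).
\end{equation}
The region $m_\alpha\le{\cal T}$ is invariant, and in it the first factor is positive except in the static state. A small loss of bias therefore grows if $z>1$, but not if $z\le1$. Yielding occurs at $z=1$ for every spectrum.

To connect with LL, define an effective rate by $F=2R_{\rm eff}/(2R_{\rm eff}+g)$, that is,
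\begin{equation}\label{Reff}
2R_{\rm eff}(g)=\frac{gF}{1-F}=\frac1{\langle(\nu+g)^{-1}\rangle}-g .
\end{equation}
Equations~(\ref{qF}) and (\ref{noise}) are then exactly the single-species equations, with $R_0$ replaced by $R_{\rm eff}$. By the Cauchy-Schwarz inequality,
\begin{equation}
2\frac{dR_{\rm eff}}{dg}=\frac{\langle(\nu+g)^{-2}\rangle}{\langle(\nu+g)^{-1}\rangle^2}-1\ge0 ,
\end{equation}
with equality only for a single rate. Thus $2R_{\rm eff}$ rises from the harmonic mean $\langle\nu^{-1}\rangle^{-1}$ at $g=0$ to the arithmetic mean $\langle\nu\rangle$ at large $g$. This is the shift that LL anticipated. It occurs even though the spectrum is fixed, because the noise destroys slow STZ's before they can respond.

\section{Equations for the compactivity}

\subsection{Permanent rearrangements}

An STZ may flip many times during its life, but it leaves strain behind only if it disappears in the orientation opposite to that in which it was created. We call such a life a permanent rearrangement. Let $J_+$ and $J_-$ be the numbers of forward and backward permanent rearrangements per unit time, and let $J=J_++J_-$.

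Follow one STZ in a steady state. It is created in either orientation with probability $1/2$. The probability $P$ of the plus orientation then obeys
\begin{equation}
\tau\dot P=\nu\left[\tfrac12(1+{\cal T})-P\right].
\end{equation}
Let $I=\int\nu\,dt/\tau$, integrated over the life of the STZ. The probabilities of ending reversed, starting from minus and from plus respectively, are
\begin{equation}\label{reversed}
\tfrac12(1+{\cal T})(1-e^{-I}),\qquad\tfrac12(1-{\cal T})(1-e^{-I}).
\end{equation}
Their ratio does not depend on $I$. After any average over species and lifetimes, we therefore have $J_+/J_-=e^{2y}$, a fluctuation relation of the Crooks type \cite{Crooks}. Equivalently, $J_+-J_-={\cal T}J$. Each event contributes a strain $\pm2v_0/V$, and so
\begin{equation}\label{count}
V\dot\gamma=2v_0\,{\cal T}\,J .
\end{equation}

This argument allows $\nu$ to fluctuate in time, and allows any distribution of lifetimes. It requires only that neither is influenced by the STZ's own orientation. In the special case of Eq.~(\ref{master}), the lifetimes are exponential with mean $\tau/g$, and the average of $1-e^{-I}$ is $F$. STZ's are created at the rate $N\Lambda g/\tau$, so that
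\begin{equation}\label{J}
J=\frac{N\Lambda g}{\tau}\,\frac{F}{2},
\end{equation}
and Eq.~(\ref{count}) reproduces Eq.~(\ref{qF}).

\subsection{Heat flux}

We now introduce our one new hypothesis. {\it Heat is exchanged with the reservoir only through STZ's. The amount exchanged during one life is proportional to $pX-\theta$, with a coefficient that depends only on the initial and final orientations.} Reflection symmetry leaves two coefficients: $c>0$ for an STZ that ends reversed, and $c'\ge0$ for one that ends as it began.

The linear form is natural for hard spheres. Suppose that the number of configurations of a small neighborhood with free volume $v_f$ is proportional to $v_f^{\,c-1}$, which gives the gamma distribution observed in packings \cite{Aste}. The mean of $v_f$ is $cX$ in the Edwards ensemble, and $c\,\theta/p$ in equilibrium with the reservoir. A rearrangement that allows this neighborhood to equilibrate releases, on average, the heat $c(pX-\theta)$. Incomplete equilibration simply reduces $c$.

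A fraction $F/2$ of the STZ's end reversed, so
\begin{equation}
{\cal K}=\frac{N\Lambda g}{2\tau}\left[cF+c'(2-F)\right].
\end{equation}
According to Eq.~(\ref{noise}), $s{\cal T}F=s_0\Gamma/g$. Combining this relation with Eqs.~(\ref{balance}), (\ref{count}) and (\ref{J}), we find
\begin{equation}\label{twoc}
pX-\theta=\frac{2v_0s_0}{cF+c'(2-F)}\;\frac{\Gamma}{\Gamma+\rho}.
\end{equation}

Let $\tilde\theta=\theta/pv_Z$. If $c'=c$, Eq.~(\ref{twoc}) has the form $\chi=(\Gamma\hat\chi+\rho\tilde\theta)/(\Gamma+\rho)$ with a constant $\hat\chi$. This is the LL steady-state equation, with their parameter $\kappa$ equal to 1 and with no rate dependence in $\hat\chi$. More generally, $pX-\theta\le2v_0s_0/c'$. The compactivity can therefore grow without bound, as it does in Eq.~(\ref{VFT}), only if $c'=0$.

The finite range of the simulations leads to nearly the same conclusion. For $\rho=0$, Eq.~(\ref{twoc}) lets $\chi-\tilde\theta$ grow from its value at yield by a factor of at most $(c+c')/2c'$. In the LL analysis at $\tilde\theta=0.057$, $\chi$ rises from $0.12$ to beyond $0.47$. The factor exceeds 6, which requires $c'<c/11$.

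We therefore set $c'=0$. An STZ that ends as it began leaves its neighborhood undisturbed, and
\begin{equation}\label{K}
{\cal K}=c\,J .
\end{equation}

\subsection{Equation of state}

By Eqs.~(\ref{count}) and (\ref{K}), both sides of Eq.~(\ref{balance}) are proportional to $J$. In any steady state with $J>0$, this factor cancels, leaving
\begin{equation}\label{EOS}
pX=\theta+\frac{2v_0}{c}\,s\,\tanh\left(\frac{v_0s}{pX}\right).
\end{equation}
This is our central result. It does not contain $\rho$, $s_0$, $v_Z$, or the spectrum. Given Eq.~(\ref{K}), its derivation uses neither Pechenik's hypothesis nor the value of the STZ density.

An equivalent form is
\begin{equation}\label{master-curve}
1-\frac{\theta}{pX}=\frac2c\,y\tanh y .
\end{equation}
Define $y_*$ by $y_*\tanh y_*=c/2$. For $\theta>0$, as $y$ goes from 0 to $y_*$, $pX$ increases strictly from $\theta$ to infinity, and $s=y\,pX/v_0$ increases strictly from 0 to infinity. Each stress therefore determines one compactivity, with the limits
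\begin{equation}\label{limits}
pX\approx\begin{cases}\theta+2v_0^2s^2/c\,\theta,& v_0s\ll\theta;\\ v_0s/y_*,& v_0s\gg\theta.\end{cases}
\end{equation}
For $\theta=0$, the second line is exact. Note that $\chi\ge\tilde\theta$ always, a property that LL had to enforce by rescaling the parameters in Eq.~(\ref{VFT}).

Because the STZ's are dilute, $X$ changes slowly compared with their populations, and they contribute little to $\dot V$. In this standard quasistationary approximation, Eq.~(\ref{first}) becomes
\begin{equation}\label{Xdot}
p\,\frac{dV}{dX}\,\dot X=J\left[2v_0s\tanh\left(\frac{v_0s}{pX}\right)-c\,(pX-\theta)\right],
\end{equation}
with $dV/dX>0$. At fixed $s$, the bracket decreases strictly with $X$. Hence $X$ moves monotonically toward the root of Eq.~(\ref{EOS}) for as long as $J>0$. At $s=0$, we have $J\propto\rho F(\rho)$, and Eq.~(\ref{Xdot}) describes thermal aging toward $pX=\theta$. No separate thermal term is needed.

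\section{The flow law}

\subsection{Exact solution}

Define $\delta=2v_0s_0/(c\,p\,v_Z)$. Equation~(\ref{EOS}) then reads $\chi=\tilde\theta+\delta z$, and the compactivity at the yield point $z=1$ is
\begin{equation}
\chi_0=\tilde\theta+\delta .
\end{equation}
We take $s_0/p$, $\rho$ and the spectrum to depend only on $\tilde\theta$, as LL do for their corresponding parameters. Equations~(\ref{qF}), (\ref{noise}) and (\ref{master-curve}) give the entire flow curve in terms of one parameter, $g>\rho$:
\begin{subequations}\label{flow}
\begin{eqnarray}
\chi&=&\tilde\theta+\delta\,\frac{1-\rho/g}{F(g)},\label{flowa}\\
y\tanh y&=&\frac c2\left(1-\frac{\tilde\theta}{\chi}\right),\label{flowb}\\
\frac sp&=&\frac{v_Z}{v_0}\,\chi\,y,\\
q&=&2\epsilon_0\,e^{-1/\chi}\,gF(g)\tanh y .\label{flowd}
\end{eqnarray}
\end{subequations}
Read these equations in order. As $g$ increases, $\chi$ increases strictly and $y$ does not decrease. Therefore $s/p$ and $q$ both increase strictly. The flow curve is single-valued and has no rate-weakening branch, for any spectrum and any $\rho$.

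At a given stress, $\chi$ and $z$ are fixed by Eq.~(\ref{EOS}). Increasing any of the rates raises $F$, hence raises the root $g$ of Eq.~(\ref{noise}), and hence raises $q$. Together with the limits of $R_{\rm eff}$, this implies that $q$ lies between the two single-species results with $2R_0=\langle\nu^{-1}\rangle^{-1}$ and $2R_0=\langle\nu\rangle$.

For $\rho=0$, we have $z=1+g/2R_{\rm eff}$, so that $gF=2R_{\rm eff}(1-1/z)$ and
\begin{equation}\label{qchi}
q=4\epsilon_0R_{\rm eff}\,e^{-1/\chi}\,\frac{\chi-\chi_0}{\chi-\tilde\theta}\,\tanh y .
\end{equation}
This equation replaces Eq.~(\ref{VFT}). For a single species, $R_{\rm eff}=R_0$, and it is an explicit formula for the inverse of $\hat\chi(q)$.

\subsection{High strain rates}

The parameters $q_0$ and $A$ in Eq.~(\ref{VFT}) are defined by the formal limit of large $\chi$, which corresponds to large $g$. There,
\begin{equation}
gF=\langle\nu\rangle-\frac{\langle\nu^2\rangle}{g}+o(1/g),
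\end{equation}
and Eq.~(\ref{flowa}) gives $\chi\approx\delta g/\langle\nu\rangle$ to leading order. Thus
\begin{equation}
\ln\frac{gF}{\langle\nu\rangle}=-\frac{\langle\nu^2\rangle}{\langle\nu\rangle^2}\,\frac\delta\chi+o(1/\chi).
\end{equation}
Since $d\ln\tanh y/d\ln y=2y/\sinh2y$, Eq.~(\ref{flowb}) gives
\begin{equation}
\ln\frac{\tanh y}{\tanh y_*}=-\frac{2y_*}{2y_*+\sinh2y_*}\,\frac{\tilde\theta}{\chi}+O(\chi^{-2}).
\end{equation}
Inserting both expansions into Eq.~(\ref{flowd}), we obtain $\ln(q_0/q)=A/\chi+o(1/\chi)$, with
\begin{eqnarray}
q_0&=&2\epsilon_0\langle\nu\rangle\tanh y_*,\label{q0}\\
A&=&1+(\chi_0-\tilde\theta)\frac{\langle\nu^2\rangle}{\langle\nu\rangle^2}+\frac{2y_*\tilde\theta}{2y_*+\sinh2y_*}.\label{A}
\end{eqnarray}
For hard spheres, Eq.~(\ref{A}) answers the question raised in \cite{L15}. The activation volume always exceeds unity, and the excess is set mainly by the compactivity at yield and the width of the spectrum.

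\subsection{Onset of flow}

Now let $\rho=0$ and $g\to0$. Equations~(\ref{flow}) give $q\propto g$ and
\begin{equation}\label{onset}
\chi-\chi_0\approx\delta\,[1-F(g)].
\end{equation}
Both $s$ and $V$ are smooth functions of $\chi$ with positive slopes. Their increments above the values $s_y$ and $V_y$ at yield are therefore proportional to $\chi-\chi_0$. If $\Pi(x)$ is the fraction of STZ's with $\nu\le x$, an integration by parts gives
\begin{equation}\label{tail}
1-F(g)=\left\langle\frac g{\nu+g}\right\rangle=\int_0^\infty\frac{\Pi(gu)\,du}{(1+u)^2}.
\end{equation}
Three cases are of interest.

(i) By monotone convergence, $(1-F)/g\to\langle\nu^{-1}\rangle$. The onset has the Bingham form $s-s_y\propto q$ if and only if this average is finite.

(ii) Suppose that $\Pi(x)\approx Bx^\zeta$ at small $x$, with $0<\zeta<1$. Then $\Pi(x)/x^\zeta$ is bounded for all $x$, and dominated convergence gives $1-F\approx Bg^\zeta\,\pi\zeta/\sin\pi\zeta$. Hence
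\begin{equation}\label{HB}
s-s_y\propto V-V_y\propto\chi-\chi_0\propto q^\zeta .
\end{equation}
This Herschel-Bulkley law arises from slow elements, much as it does in soft glassy rheology \cite{Sollich}. It was argued in \cite{L15} that a nonzero $\chi_0$ forces a linear onset. That conclusion holds only in case (i).

(iii) Suppose that $\Pi(x)\approx B/\ln(1/x)$. The ratio $\Pi(gu)/\Pi(g)$ tends to 1 at fixed $u$, and remains bounded for $u\le g^{-1/2}$. Larger values of $u$ contribute at most $g^{1/2}$ to Eq.~(\ref{tail}). Thus $1-F\approx B/\ln(1/g)$, and
\begin{equation}
\chi-\chi_0\approx\frac{\delta B}{\ln(1/q)}.
\end{equation}
This is the Vogel-Fulcher singularity in Eq.~(\ref{VFT}), with $\chi_1=\delta B$.

\section{Comparison with the HSL simulations}

We have not refitted the HSL data. We compare instead with the parameters that LL extracted from them, using a single species and $\epsilon_0=1$ as they did. The HSL temperature variable is $\tilde\theta_H=\theta/pa^3$, where $a$ is the diameter of the smaller spheres.

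At small stress, with $\rho=R_0=1$, Eqs.~(\ref{flow}) give $s/pq=(3\tilde\theta v_Z/4v_0)\,e^{1/\tilde\theta}$. LL used this same expression to find $v_Z=0.53\,a^3$ and $v_0=1.65\,a^3$, so those values carry over. We also adopt their value $\chi_0=0.12$ throughout the jammed regime, which fixes $s_0$ at each temperature.

To estimate $c$, we use the friction coefficient $s_y/p\cong0.10$ found by Peyneau and Roux \cite{PR} for athermal, monodisperse, frictionless spheres. Then $y_*=(v_0/v_Z)(s_y/p)/\chi_0\cong2.6$ and $c\cong5.1$. This is a plausible number of degrees of freedom for a core of a few grains. The comparisons in the next two paragraphs depend only weakly on it.

Equation~(\ref{q0}) now gives $q_0=3.96\,R_0$. LL determined $q_0$ and $R_0$ independently at low temperatures, found $q_0\approx4R_0$, and were unsure whether the factor 4 was significant. Equation~(\ref{A}) gives $A=1.08$, $1.07$ and $1.03$ at $\tilde\theta_H=0.02$, $0.03$ and $0.05$. Their fit, with one value for all temperatures, was $A\cong1.09$.

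\begin{table}
\caption{Values of $(q/q_0)\,e^{1/\chi}$. The first row is Eq.~(\ref{VFT}) with the LL parameters $A=1.09$, $\chi_0=0.12$, $\chi_1=0.038$, $\chi_A=0.47$ and $b=3$. The other rows are Eq.~(\ref{qchi}) for a single species.}\label{table}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\chi$&0.13&0.15&0.20&0.30&0.50\\ \hline
LL fit&0.015&0.21&0.50&0.71&0.83\\
$\tilde\theta_H=0.02$&0.10&0.26&0.48&0.68&0.82\\
$\tilde\theta_H=0.03$&0.13&0.30&0.54&0.73&0.85\\
$\tilde\theta_H=0.05$&0.21&0.45&0.69&0.84&0.92
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} compares the two formulas for $q(\chi)$, with the common factor $e^{-1/\chi}$ removed. For $\chi\ge0.2$, they agree within 8\% at the two lower temperatures and within 40\% at the highest. None of $A$, $\chi_1$, $\chi_A$ and $b$ enters our formula. Close to $\chi_0$, the single-species value of $q$ is much too large. A spread of rates would correct it in the right direction, because $R_{\rm eff}$ decreases with $g$ as yield is approached.

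There are also qualitative checks. HSL report that the packing fraction falls nearly linearly with both $\tilde\theta_H$ and $s/p$, more weakly with the latter, and that it is insensitive to moderate stresses at high temperatures. If $V$ is a function of $X$, these features follow from Eq.~(\ref{EOS}). The slopes of $X/a^3$ are about 1 and $v_0/(a^3y_*)\cong0.64$, and the stress enters only quadratically when $v_0s\ll\theta$.

Haxton \cite{Haxton} finds that the relaxation time along much of the dynamic jamming line depends only on $\chi$. That line should then be a contour of Eq.~(\ref{EOS}):
\begin{equation}
\tilde\theta=\chi-\frac{2v_0}{c\,v_Z}\,\frac sp\,\tanh\left(\frac{v_0s}{v_Z\,p\,\chi}\right).
\end{equation}
This curve is parabolic near $s=0$ and reaches a finite $s/p$ at $\tilde\theta=0$. Both features appear in the HSL phase diagram.

Finally, Eq.~(\ref{HB}) requires that friction and dilation share an exponent. Peyneau and Roux \cite{PR} found values close to $0.4$ for both, and the scaling theory of DeGiuli {\it et al.} \cite{DeGiuli} also makes them equal. Zeng {\it et al.} \cite{Zeng} report a linear relation between friction and packing fraction for frictional grains.

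\section{Concluding Remarks}

The single constant $c$ replaces the function $q_0(\tilde\theta)$, the constants $A$, $\chi_0$, $\chi_1$, $\chi_A$, $b$ and $\kappa$, and the high-temperature rescaling rule of the LL theory. The resulting steady-state equations are solved for any spectrum of rates. The solution accounts for the fitted values of $q_0/R_0$ and $A$, and for the expected increase of the effective transition rate with stress.

These results are exact consequences of the STZ model and of the hypothesis in Sec.~V~B. We have not derived that hypothesis from the dynamics of colliding spheres. The quantities $\rho$ and $s_0$ remain inputs, as does the spectrum, so we do not predict the exponent $\zeta$. The theory also requires dilute STZ's, and we make no claim for soft particles, whose elastic energy supplies another scale.

Agreement with a fitted formula is limited evidence, and a direct test is possible with existing data. Dimensional analysis alone allows $\chi$ to be any function of the two variables $\tilde\theta$ and $s/p$. Equation~(\ref{EOS}) says that the ratio of the effective temperature $pX$ to $\theta$ depends only on $v_0s/\theta$. Haxton's measurements at all packing fractions, jammed or not, should therefore collapse onto the one curve in Eq.~(\ref{master-curve}).

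This test could fail. Haxton \cite{Haxton} suggests, qualitatively, a Boltzmann-like relation between stress and effective temperature, which differs from ours. In addition, LL describe $X/a^3$ as nearly flat at $\tilde\theta_H=0.25$, whereas Eq.~(\ref{EOS}) predicts a rise from $0.25$ to $0.28$ at $s/p=0.1$, and to $0.35$ at $s/p=0.2$. A shortfall at high temperatures would indicate a channel for heat that bypasses the permanent rearrangements, such as the term $c'$ in Eq.~(\ref{twoc}).

\end{document}
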